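# Optimal Oracle Complexity of Minimax Problems under the Two-Sided PL Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Kiyavash and He proved that alternating gradient descent ascent converges globally on smooth minimax problems that satisfy a Polyak-Łojasiewicz (PL) inequality in each variable. Their rates have since been improved, but the optimal dependence on the two condition numbers $\kappa_1,\kappa_2$ has remained unknown. We show that reducing an initial gap $\Delta$ to $\epsilon$ takes
$$\Theta\Big(\kappa_1\kappa_2\log\frac{\Delta}{\epsilon}+\frac{\kappa_1^2\kappa_2^2\sigma^2}{l\,\epsilon}\Big)$$
stochastic gradient evaluations, where $l$ is the smoothness constant and $\sigma^2$ is the variance. This holds for every $\sigma\ge0$, once $\kappa_1$, $\kappa_2$ and $\Delta/\epsilon$ exceed absolute constants. The lower bound applies to all randomized algorithms. It also gives a stochastic lower bound under the one-sided PL condition that matches the leading terms of the known upper bound.

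## 1 Introduction

We study the problem
$$\min_{x\in\mathbb R^{d_1}}\max_{y\in\mathbb R^{d_2}}f(x,y),$$
where $f$ is $l$-smooth and is accessed through exact or stochastic gradients. The *two-sided PL condition* asks that $f(\cdot,y)$ and $-f(x,\cdot)$ satisfy PL inequalities with constants $\mu_1$ and $\mu_2$. It allows $f$ to be nonconvex in $x$ and nonconcave in $y$. Write $\kappa_i=l/\mu_i$.

Yang, Kiyavash and He [1] showed that under this condition alternating gradient descent ascent (AGDA) needs $\mathcal O(\kappa_1\kappa_2^2\log(1/\epsilon))$ iterations. They suggested that a high power of the condition number might be characteristic of the class, and asked whether momentum or catalyst schemes could help. Proximal smoothing later reduced the factor to $\kappa_1\kappa_2$ [2, 3, 4].

The available lower bounds are much smaller. They come from subclasses, namely PL minimization [5] and strongly-convex-strongly-concave games [6]. For $\kappa_1=\kappa_2=\kappa$ they leave the whole range between $\kappa$ and $\kappa^2$ open. *Must every first-order method pay the product of the two condition numbers?*

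The gap is wider with noise. Stochastic AGDA pays $\kappa_1^2\kappa_2^4\sigma^2/(l\epsilon)$, and smoothing lowers this to $\kappa_1^2\kappa_2^2\sigma^2/(l\epsilon)$. *Is the square of the product the true price of noise?*

### 1.1 Our contributions

We answer both questions affirmatively; see Table 1.

First, we prove a lower bound that matches the best upper bound in all of $\kappa_1,\kappa_2,l,\sigma,\Delta,\epsilon$, including the logarithm. It holds for randomized algorithms with unrestricted queries, even if only the primal gap has to be small. Acceleration can therefore remove one factor $\kappa_2$ from the deterministic rate of AGDA, and no more.

Second, we give a short proof of the upper bound with the duality gap as both the initial and the final measure, so that the two bounds are directly comparable. The order of this upper bound is not new [3, 4].

Third, under the one-sided PL condition we obtain the lower bound $\Omega(\kappa l\Delta\varepsilon^{-2}+\kappa^2l\Delta\sigma^2\varepsilon^{-4})$ for finding an $\varepsilon$-stationary point. This extends the deterministic bound of Pan and Li [7] to randomized algorithms and noisy gradients.

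| | Exact gradients | Additional cost of noise |
|---|---|---|
| AGDA, Stoc-AGDA [1] | $\mathcal O(\kappa_1\kappa_2^2\log\frac1\epsilon)$ | $\mathcal O(\kappa_1^2\kappa_2^4\sigma^2/(l\epsilon))$ |
| Smoothing [3, 4], Theorem 3.2 | $\mathcal O(\kappa_1\kappa_2\log\frac1\epsilon)$ | $\mathcal O(\kappa_1^2\kappa_2^2\sigma^2/(l\epsilon))$ |
| Lower bound from minimization [5] | $\Omega(\max\{\kappa_1,\kappa_2\}\log\frac1\epsilon)$ | – |
| **Theorem 3.1** | $\Omega(\kappa_1\kappa_2\log\frac1\epsilon)$ | $\Omega(\kappa_1^2\kappa_2^2\sigma^2/(l\epsilon))$ |

*Table 1: Oracle complexity under the two-sided PL condition.*

### 1.2 Related work

**Algorithms under PL conditions.** Smoothed gradient descent ascent is due to Zhang et al. [8]. Yang et al. [3] analyzed it under a one-sided PL condition. Tyurin et al. [4, Table 94] record the two-sided rate that follows by restarting it. Chen, Yao and Luo [2] treated finite sums and asked for lower bounds. Mourrat [9] showed that the descent-ascent flow with a single time scale can cycle.

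**Lower bounds.** The closest work is that of Pan and Li [7]. They prove an $\Omega(\kappa l\Delta\varepsilon^{-2})$ bound for deterministic algorithms when only $y$ satisfies a PL inequality. Following Li et al. [10], they insert a dual chain into each link of the primal chain of Carmon et al. [11]. We use the same nesting, and our basic chain is a variant of those in [5, 7, 11]. Perspective scaling, which we use between stages, also appears in [7]. These constructions do not provide a PL inequality in $x$ for every fixed $y$, which is the main difficulty here.

**Other borrowed tools.** Random rotations and Bernoulli masking of a chain coordinate come from [11, 12]. The shift in our decoy game is inspired by Kakutani's fixed-point-free map of the Hilbert ball [13].

Section 2 fixes the model, Section 3 states the results, and Section 4 builds the hard instance. Proofs are in the appendices.

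## 2 Problem class and oracle model

**Assumption 1 (Lipschitz gradient).** $\nabla f$ is $l$-Lipschitz in the Euclidean norm.

This agrees with the assumption in [1] up to a factor of two.

**Assumption 2 (Two-sided PL condition).** The function $f$ has a saddle point, with value $g^*$. The values $g(x)=\max_yf(x,y)$ and $h(y)=\min_xf(x,y)$ are attained. For some $0<\mu_1,\mu_2\le l$ and all $(x,y)$,
$$\|\nabla_xf\|^2\ge2\mu_1\,(f-h(y)),\qquad\|\nabla_yf\|^2\ge2\mu_2\,(g(x)-f).$$

**Assumption 3 (Bounded variance).** Each oracle call draws a fresh sample $\xi$ and returns $G=(G_x,G_y)$ with $\mathbb EG=\nabla f(x,y)$ and $\mathbb E\|G-\nabla f(x,y)\|^2\le\sigma^2$.

Let $\operatorname{Gap}(x,y)=g(x)-h(y)$. An *instance* is a function and an oracle that satisfy Assumptions 1–3 and $\operatorname{Gap}(0,0)\le\Delta$. An *algorithm* chooses its queries and its output as measurable functions of earlier answers and a random seed.

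The potential $g(x)-g^*+\frac1{10}(g(x)-f(x,y))$ used in [1] lies between $g(x)-g^*$ and $1.1\operatorname{Gap}(x,y)$. Both of our bounds therefore apply to it.

**Notation.** We write $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$. These operations, inequalities, and addition of scalars act entrywise on vectors. The symbols $\lesssim,\gtrsim,\asymp,O(1)$ hide absolute constants. Our functions have Lipschitz gradients, and bounds on second derivatives are meant almost everywhere along lines.

## 3 Optimal complexity under the two-sided PL condition

Put
$$\mathcal T=\kappa_1\kappa_2\log\frac\Delta\epsilon+\frac{\kappa_1^2\kappa_2^2\sigma^2}{l\,\epsilon}.$$

**Theorem 3.1 (Lower bound).** *There are absolute constants $\kappa_0,c_0>0$ with the following property. Let $\kappa_1,\kappa_2\ge\kappa_0$, $0<\epsilon\le c_0\Delta$ and $\sigma\ge0$. In sufficiently high dimension, for every algorithm making at most $c_0\mathcal T$ oracle calls, there is an instance on which its output $\hat x$ satisfies*
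$$\mathbb P\big(g(\hat x)-g^*>2\epsilon\big)\ge\tfrac12.$$
*In particular $\mathbb E[g(\hat x)-g^*]>\epsilon$. For $\sigma=0$ this remains true if the oracle also returns function values.*

The bound is attained by a restarted, simultaneous version of the method of [3, 8].

> **Algorithm 1 (Restarted smoothed GDA).** Start at $(x,y)=(0,0)$. In epoch $k=0,\dots,\lceil\log_2(\Delta/\epsilon)\rceil-1$:
> 1. Set $w=x$.
> 2. Repeat $T_k$ times: query $G$ at $(x,y)$ and update simultaneously
> $$x\leftarrow x-\eta_k[G_x+2l(x-w)],\quad y\leftarrow y+\tfrac{\eta_k}8G_y,\quad w\leftarrow w+\tfrac{\eta_k\mu_2}{256}(x-w).$$
> 3. Reset $(x,y)$ to one of the $T_k$ query points, chosen uniformly.

**Theorem 3.2 (Upper bound).** *There are absolute constants $\eta_*,C_*>0$ such that, for $0<\epsilon\le\Delta/2$, Algorithm 1 with*
$$\eta_k=\min\Big\{\frac{\eta_*}l,\frac{2^{-k}\Delta}{4C_*\kappa_1\kappa_2\sigma^2}\Big\},\qquad T_k=\Big\lceil\frac{4C_*\kappa_1\kappa_2}{\eta_kl}\Big\rceil$$
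*ends with $\mathbb E\operatorname{Gap}\le\epsilon$ on every instance, after $\mathcal O(\mathcal T)$ oracle calls.*

**Remark 1.** For $\kappa_1=\kappa_2=\kappa$ the optimal complexity is $\Theta(\kappa^2\log(\Delta/\epsilon)+\kappa^4\sigma^2/(l\epsilon))$. The corresponding powers of $\kappa$ in [1] are $3$ and $6$.

**Remark 2.** We have not optimized $\kappa_0$. Theorem 3.1 does not cover the case where one condition number is below $\kappa_0$. There $\mathcal T$ has the order of the usual rate for minimizing a single PL function.

**Corollary 3.3 (One-sided PL condition).** *Drop the PL inequality in $x$, and let $\kappa=l/\mu_2\ge\kappa_0$ and $\varepsilon^2\le c_0l\Delta/\kappa_0$. Any algorithm that guarantees $\mathbb E\|\nabla g(\hat x)\|\le\varepsilon$ in all dimensions needs*
$$\Omega\Big(\frac{\kappa l\Delta}{\varepsilon^2}+\frac{\kappa^2l\Delta\sigma^2}{\varepsilon^4}\Big)$$
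*oracle calls.*

This matches the bound for stochastic Smoothed-AGDA in [3], up to terms of lower order in $1/\varepsilon$.

## 4 The hard instance

Fix positive integers $m,n$, later chosen of order $\kappa_1,\kappa_2$. In a nested chain, $x$ must make $m$ moves, and before each move it waits for $y$ to discover $n$ coordinates. Two obstacles arise under Assumption 2.

First, $x$ cannot wait at a stationary point, because that point would minimize $f(\cdot,y)$. We therefore give $x$ a *decoy*. This is a side game in which $x$ always has a profitable move and $y$ can always take the profit back. It can last arbitrarily many rounds, while the term that triggers the moves stays bounded.

Second, a best response of $x$ reveals $\nabla h$, so maximizing $h$ must also be hard. We therefore couple the construction with a mirrored copy.

### 4.1 Chains and decoys

Let $\gamma(t)$ equal $0$, $2t^2$, $1-2(1-t)^2$ and $1$ on $(-\infty,0]$, $[0,\frac12]$, $[\frac12,1]$ and $[1,\infty)$, respectively. Let $\varphi(t)=\gamma((t+4)/8)$. Let $\chi$ be the odd function with $\chi'(t)=1-\gamma(|t|-11)$. Thus $\chi(t)=t$ on $[-11,11]$ and $\chi(t)=11.5$ for $t\ge12$.

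For $w\in\mathbb R^L$, with $w_0=3$, define the chain
$$H(w)=\sum_{k=1}^L\gamma(w_{k-1}-2)\varphi(w_k).$$
It is $O(1)$-smooth, $0\le H\le L$, and $0\le\partial_kH\lesssim1$. Also $\partial_kH=0$ when $w_k\ge4$.

If all $w_k\ge3$, then $H\ge L/2$. Otherwise the first $k$ with $w_k<3$ satisfies
$$\gamma(w_{k-1}-2)=1,\qquad\varphi'(w_k)+(w_k+1)_-\ge\tfrac1{16}.\tag{1}$$

For the decoy, fix $N\ge1$ and put $\vartheta=N^{-1/2}$. For $p,q\in\mathbb R^N$, with $q_0=11$, define
$$\Sigma_j=\sum_{k\ge j}(|q_k|-\vartheta)_+^2,\qquad\pi_j=3\chi(q_{j-1})\big(1-\gamma(\Sigma_j-100)\big),\qquad\psi=(p-2q+\pi-\vartheta)_+,$$
$$D(p,q)=\|(p-q-\vartheta)_+\|^2,\qquad Z(p,q)=400\,\chi(\|\psi\|^2/400).$$
The owner of $q$ can make $D$ vanish by following $p$. The bounded term $Z$ then pushes $p$ into a new coordinate.

**Lemma 4.1.** *Uniformly in $N$, the function $Z$ is $O(1)$-smooth, with $0\le Z\le4600$, $\|\nabla Z\|\lesssim1$ and $\|\partial_pZ\|\le140$. If $q_N\le2$ and $0\le\nu\le1$, then*
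$$\big\|\big(\partial_p(D+Z)+2(p+\vartheta)_--\nu p\big)_+\big\|\ge1.$$

### 4.2 One stage

Set $M=10^6+3$. A *gadget* with parameters $(m,n)$ has four blocks of coordinates:

- The *attacker* owns $u\in\mathbb R^{2Mm}$ and $p=(p^1,\dots,p^m)$, with $p^i\in\mathbb R^N$.
- The *defender* owns $v=(v^1,\dots,v^m)$ and $q=(q^1,\dots,q^m)$, with $v^i\in\mathbb R^{8n}$ and $q^i\in\mathbb R^N$.

For $1\le i\le m$, with $u_0=3$, let
$$r_i=\big(4\gamma(u_{i-1}-1)-H(v^i)/n\big)_+,\qquad\Lambda_i=\gamma(r_i-2)\big(1-\gamma(q^i_N-1)\big),$$
$$E_i=r_i^2+D(p^i,q^i)+\gamma(r_i-1)Z(p^i,q^i)+\Lambda_i\,\gamma(u_{i-1}-2)\big(1-\varphi(u_i)\big).$$
Define
$$c=\frac{H(u)}m,\qquad E=\frac1m\sum_{i=1}^mE_i.$$
Here $c$ is the attacker's real progress, and $E$ is apparent progress that the defender can undo. The $i$-th term of $H(u)$ and the last term of $E_i$ add up to
$$\gamma(u_{i-1}-2)\big[\varphi(u_i)+\Lambda_i(1-\varphi(u_i))\big].\tag{2}$$
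So the lock $\Lambda_i=1$ hides $u_i$. Whenever $\Lambda_i>0$, the $i$-th decoy is fully switched on.

**Embedding.** Each block $b\in\{u,p,v,q\}$ is read from its own vector $\mathbf b\in\mathbb R^d$, through a matrix $U_b$ with orthonormal columns:
$$b=\rho_b\,\big(1-\gamma(\|\mathbf b\|-R_b-2)\big)\,U_b^\top\mathbf b.$$
The scales $\rho_b$, radii $R_b$ and penalties $V_b$ are as follows.

| $b$ | $u$ | $p$ | $v$ | $q$ |
|---|---|---|---|---|
| $\rho_b$ | $\sqrt m$ | $\sqrt m$ | $\sqrt{mn}$ | $\sqrt m$ |
| $R_b$ | $8\sqrt{2M}$ | $300$ | $24$ | $606$ |
| $\rho_b^2V_b$ | $\Vert(u+1)_-\Vert^2$ | $\Vert(p+\vartheta)_-\Vert^2$ | $\Vert(v+1)_-\Vert^2$ | $0$ |

The *normalized coordinates* $b/\rho_b$ lie in the ball of radius $R_b+3$. Hence
$$0\le E\le16+912^2+4600+1<10^6.$$
Each block also has the penalty $W_b=K_0\|\mathbf b\|^2\gamma(\|\mathbf b\|-R_b)$. The absolute constant $K_0\ge1$ is chosen in the proof of Lemma 4.3.

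**Coupling.** Take one gadget with parameters $(m,n)$ and attacker $x$. Take a second, marked by primes, with parameters $(n,m)$ and attacker $y$. Thus $x=(\mathbf u,\mathbf p,\mathbf v',\mathbf q')$ and $y=(\mathbf u',\mathbf p',\mathbf v,\mathbf q)$. With $S(t)=1000\gamma(t-1)$, put
$$\hat E=\big(\sqrt E-S(c')\big)_+^2,\quad\hat E'=\big(\sqrt{E'}-S(c)\big)_+^2,\quad A=c+\hat E,\quad B=c'+\hat E'.$$
Then $A,B\in[0,3M]$. Fix a $C^2$ function $\zeta$ with $\zeta'<0$ and
$$\zeta(2)=4,\quad\zeta(3)=2,\quad\zeta(M-1)=\tfrac32,\quad\zeta(M)=0.$$
Let $\alpha=\zeta(A)_+$, $\beta=\zeta(B)_+$ and $\bar\beta=\zeta(c')_+\ge\beta$. By construction,
$$\hat E'>0\ \Longrightarrow\ c<2\ \Longrightarrow\ \alpha\ge\tfrac32,\tag{3}$$
and likewise with the players exchanged.

Define the antisymmetric function
$$\Psi(\alpha,\beta)=\begin{cases}(2\alpha-\beta)_+^2-\beta^2,&\alpha\le\beta,\\ \alpha^2-(2\beta-\alpha)_+^2,&\alpha\ge\beta.\end{cases}$$
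Its derivative $\Psi_\alpha$ equals $4(2\alpha-\beta)_+$ in the first region and $2\alpha+2(2\beta-\alpha)_+$ in the second. Also $\Psi_\beta(\alpha,\beta)=-\Psi_\alpha(\beta,\alpha)$. These formulas give
$$\tfrac1{16}\Psi_\alpha^2\le\Psi+\beta^2\le\Psi_\alpha^2,\qquad\Psi_\alpha+|\Psi_\beta|\ge2\max\{\alpha,\beta\},\tag{4}$$
$$\min\{2\alpha,4(2\alpha-\beta)_+\}\le\Psi_\alpha\le4\min\{\alpha,(2\alpha-\beta)_+\}.\tag{5}$$

Let $K_1=1+8\zeta(0)\max_{[0,3M]}|\zeta'|$. Let $P_x$ be the sum of $K_1V_b+W_b$ over the blocks of $x$, and define $P_y$ similarly. One *stage* and its *gate* are
$$F=\Psi(\alpha,\beta)+P_x-P_y,\qquad\Gamma=\omega(\alpha)\omega(\beta),\qquad\text{where }\omega(t)=1-\gamma(4t-3).$$
Exchanging the players and $(m,n)$ changes the sign of $F$ and preserves $\Gamma$. It therefore suffices to prove PL inequalities for $x$.

**Lemma 4.2.** *The functions $A$, $B$, $\Gamma$, $\Psi(\alpha,\beta)$ and $V_b$ have $O(1)$ values, gradients and smoothness constants. This holds in the normalized coordinates on their balls, and also in $(x,y)$. The bounds do not involve $K_0$.*

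**Lemma 4.3.** *Let $x^\star$ have $\mathbf u=3U_u\mathbf 1/\sqrt m$ and all other blocks zero. Then $x^\star$ minimizes $F(\cdot,y)$ for every $y$, and*
$$\delta(x,y):=F(x,y)-F(x^\star,y)=\Psi(\alpha,\beta)+\bar\beta^2+P_x.$$
*For any $a_1\in[\frac12\Psi_\alpha,2\Psi_\alpha]$ and $a_2\in[\frac12|\Psi_\beta|,2|\Psi_\beta|]$, the vector*
$$\mathcal D=a_1\zeta'(A)\nabla_xA-a_2\zeta'(B)\nabla_xB+\nabla_xP_x$$
*satisfies $\delta\lesssim m\|\mathcal D\|^2$. In particular $\delta\lesssim m\|\nabla_xF\|^2$.*

**Levels.** For $0\le t<mn$, write $t=(i-1)n+(k-1)$ with $1\le k\le n$. In the first gadget, the chain coordinates *known at level $t$* are
$$u_1,\dots,u_{i-1},\qquad v^1,\dots,v^{i-1},\qquad v^i_1,\dots,v^i_{k-1},$$
and the *frontier* is $v^i_k$. In the second gadget use the same definition with $m$ and $n$ exchanged. The decoy coordinates $p^i_j,q^i_j$ have *index* $j$. A coordinate is *small* if its absolute value is below $\vartheta/8$.

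**Lemma 4.4.** *Let $0\le t<mn$ and $1\le j\le N$. Consider the coordinate values for which, in both gadgets, all chain coordinates not known at level $t$ and all decoy coordinates of index at least $j$ are small. On this set $\Gamma=0$. Moreover, $F$ depends only on the known coordinates, the two frontier coordinates, the decoy coordinates of index at most $j$, and the penalties $W_b$.*

### 4.3 Many stages

To obtain the logarithm we chain $K$ stages, with variables $z_k=(x_k,y_k)$ and separate matrices $U_b$. Let $Q(x,y)=K_0(\|x\|^2-\|y\|^2)$ and $J_k=F_k-Q$. For a small absolute constant $\theta$, define
$$s_1=1,\qquad s_{k+1}=\theta s_k\Gamma_k(z_k/s_k),\qquad f_K=\sum_{k=1}^K\big[Q(z_k)+s_k^2J_k(z_k/s_k)\big].$$
When $s_k=0$, both expressions containing $z_k/s_k$ are read as zero.

**Proposition 4.5.** *Uniformly in $m,n,N,K,d$ and the matrices:*

1. *$f_K$ is $O(1)$-smooth, and $\operatorname{Gap}(0,0)\lesssim1$.*
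2. *$f_K$ satisfies Assumption 2 with $\mu_1\gtrsim1/m$, $\mu_2\gtrsim1/n$ and $g^*=0$.*
3. *If the last stage, evaluated at $x_K/\theta^{K-1}$, has $c\le1$, then $g(x)\ge\frac12\theta^{2K-2}$.*

## 5 Conclusion

We have determined the oracle complexity of two-sided PL problems up to absolute constants, with exact and with noisy gradients. The two condition numbers multiply, and noise squares their product. The high-order dependence anticipated in [1] is thus real, although AGDA's guarantees are not optimal. Our argument does not settle the finite-sum setting of [1, 2], and it says nothing about fixed low dimension.

# Appendix

## A Proofs for Section 4

### Proof of Lemma 4.1

*Regularity.* Put $\Sigma_{N+1}=0$, and let $j_1$ be the least index with $\Sigma_{j_1}\le101$. The components $j<j_1$ of $\pi$ vanish near $q$. Since $\|\vartheta\mathbf 1\|=1$, we have $\|q_{\ge j_1}\|\le\sqrt{101}+1$. Hence $\sum_{j\ge j_1}\chi(q_{j-1})^2\le256$ and $\|\pi\|\le48$.

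Along a line of unit speed, $|\dot\Sigma_j|\le2\sqrt{\Sigma_j}$ and $|\ddot\Sigma_j|\le2$. So for $j\ge j_1$,
$$|\dot\pi_j|+|\ddot\pi_j|\lesssim|\dot q_{j-1}|+|\chi(q_{j-1})|,$$
which gives $\|\dot\pi\|+\|\ddot\pi\|\lesssim1$. The function $Z$ is locally constant where $\|\psi\|>70$. Elsewhere the first two derivatives of $\|\psi\|^2$ are $O(1)$. Finally, $\partial_pZ=2\chi'(\|\psi\|^2/400)\psi$. This proves the regularity claims.

*The gradient bound.* Let $G=\partial_p(D+Z)+2(p+\vartheta)_--\nu p$. Since $2(p+\vartheta)_--\nu p\ge-p-\vartheta$,
$$G\ge2(p-q-\vartheta)_++\partial_pZ-p-\vartheta.$$
Using $2t_+\ge t$ and $2t_+\ge2t$ in turn gives
$$G\ge-q-2\vartheta,\qquad G\ge(p-2q+\pi-\vartheta)-\pi-2\vartheta.$$
Thus $\|G_+\|\ge\|q_-\|-2$ and $\|G_+\|\ge\|\psi\|-50$. We may therefore assume $\|q_-\|\le3$ and $\|\psi\|\le60$. Then $\partial_pZ=2\psi$, so
$$G\ge\psi-p-\vartheta\ge\pi-2q-2\vartheta.\tag{6}$$

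Let $j_0$ be the least index with $\Sigma_{j_0}\le100$, so that $\|q_{\ge j_0}\|\le11$. We claim that $\sum_{k=j_0-1}^N\chi(q_k)^2\ge100$. This is clear if $|q_{j_0-1}|\ge11$, which includes the case $j_0=1$. Otherwise $\chi(q_k)=q_k$ throughout the sum, and the sum is at least $\Sigma_{j_0-1}>100$.

Removing the negative entries and the entry $q_N\le2$ leaves
$$\sum_{k=j_0-1}^{N-1}\chi(q_k)_+^2\ge100-9-4>81.$$
Since $\pi_j=3\chi(q_{j-1})$ for $j\ge j_0$, we get $\|(\pi_{\ge j_0})_+\|\ge27$. Restricting (6) to these indices gives $\|G_+\|\ge27-22-2\ge1$. ∎

### Proof of Lemma 4.2

As a function of $v^i/\sqrt n$, the quantity $H(v^i)/n$ has $O(1)$ value, gradient and smoothness constant. By Lemma 4.1, $E_i$ is therefore globally $O(1)$-smooth in $(u_{i-1},u_i,v^i/\sqrt n,p^i,q^i)$. Each variable occurs in at most two of the $E_i$, so $E$ is globally $O(1)$-smooth in the normalized coordinates. Since $E\ge0$, it follows that $\|\nabla E\|^2\lesssim E$. The required bounds for $c$ and $V_b$ are immediate.

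Let $\mathcal H(E,S)=(\sqrt E-S)_+^2$. Where $\sqrt E>S\ge0$,
$$|\mathcal H_E|\le1,\quad|\mathcal H_S|\le2\sqrt E,\quad|\mathcal H_{EE}|\le E^{-1},\quad|\mathcal H_{ES}|\le E^{-1/2},\quad\mathcal H_{SS}=2.$$
With $\|\nabla E\|^2\lesssim E\le10^6$, these bound the first two derivatives of $\hat E$. To include points with $E=0$, replace $E$ by $E+\eta$ and let $\eta\downarrow0$. For later use, we record that
$$\nabla\hat E=\tau\nabla E-2\sqrt{\hat E}\,S'(c')\nabla c',\qquad\hat E=\tau^2E,\qquad\tau=\big(1-S(c')/\sqrt E\big)_+,\tag{7}$$
with $\tau=0$ when $E=0$.

The remaining functions are fixed $C^{1,1}$ functions of $(A,B)$. Finally, the maps $\mathbf b\mapsto b/\rho_b$ have $O(1)$ first and second derivatives. ∎

### Proof of Lemma 4.3

By (4), $F\ge-\beta^2-P_y\ge-\bar\beta^2-P_y$. At $x^\star$ we have $c\ge M$ and $P_x=0$. Hence $\alpha=0$ and $\hat E'=0$, and equality holds. This proves the first assertions.

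Put $\lambda_A=a_1|\zeta'(A)|\asymp\Psi_\alpha$ and $\lambda_B=a_2|\zeta'(B)|\asymp|\Psi_\beta|$. Both are at most $K_1$, by (5). Write $\mathcal D_b$ for the component of $\mathcal D$ in block $b$, and set $X=m\|\mathcal D\|^2$.

**Step 1: large blocks.** If a block of $x$ has $\|\mathbf b\|>R_b+2$, then $\mathcal D_b=2K_0\mathbf b+O(1)$, where the error does not involve $K_0$. Fix $K_0$ so large that $\|\mathcal D_b\|\ge\|\mathbf b\|$ in this case. If such blocks exist, then $\delta\lesssim1+\sum\|\mathbf b\|^2\lesssim X$, with the sum taken over them.

From now on assume there are none. For each block of $x$ we then have $b=\rho_bU_b^\top\mathbf b$ and
$$\mathcal D_b=U_bG_b+\nu_b\mathbf b,\qquad G_b=\rho_b\big(-\lambda_A\partial_bA+\lambda_B\partial_bB+K_1\partial_bV_b\big).$$
Here $\nu_b\mathbf b=\nabla W_b$, with $\nu_b\ge0$, and $\nu_b=0$ unless $\|\mathbf b\|>R_b$. Also $W_b\le\|\nu_b\mathbf b\|^2$. To see this, use $\gamma'^2=8\gamma$ where $\gamma\le\frac12$, and $2\gamma^2\ge\gamma$ elsewhere.

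Call a vector $G\le0$ *admissible* for $b$ if the restriction of $b_+$ to the support of $G$ has norm at most $\rho_bR_b/2$. Then $\langle U_bG,\mathbf b\rangle\ge-\|G\|R_b/2$, so
$$\|U_bG+\nu_b\mathbf b\|^2\ge\tfrac12\big(\|G\|^2+\|\nu_b\mathbf b\|^2\big).\tag{8}$$

**Step 2: the blocks that $x$ defends.** These belong to the second gadget, which has $n$ links and inner chains of length $8m$. We omit primes on its coordinates and on $r_i,E_i$ in this step. Let $\lambda=\lambda_B\tau'$ and $\bar r^2=\frac1n\sum_ir_i^2$.

The last two terms of $E_i$ are nondecreasing in $r_i$ and vanish for $r_i\le1$. Therefore
$$-(G_v)^i_k\ge\frac2{\sqrt{mn}}\big[\lambda r_i\,\partial_kH(v^i)+K_1(v^i_k+1)_-\big].$$
If $r_i>0$, then $H(v^i)<4m$. So (1) gives an entry of order at least $\lambda r_i/\sqrt{mn}$ in link $i$. The vector $G_v$ is admissible, because it vanishes where $v^i_k\ge4$ and $4\sqrt8<12$. By (8),
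$$\lambda^2\bar r^2+V_v+W_v\lesssim X.$$

Next write $G_q=G^0+G^1$, where $G^0=-2\lambda(p-q-\vartheta)_+/\sqrt n$. Lemma 4.1 gives $\|G^1\|\lesssim\lambda\bar r$. The vector $G^0$ is admissible, since $q_+\le p_+$ on its support and $\|p\|\le303\sqrt n$. By (8),
$$\frac{\lambda^2}n\sum_iD(p^i,q^i)+W_q\lesssim\|\mathcal D_q\|^2+\lambda^2\bar r^2\lesssim X.$$

Since $E_i\lesssim r_i^2+D(p^i,q^i)$ and $\lambda^2E'=\lambda_B^2\hat E'$, we conclude, with primes restored, that
$$\Psi_\beta^2\hat E'+V_{v'}+W_{v'}+W_{q'}\lesssim X.\tag{9}$$

**Step 3: the attacking chain.** By (7),
$$-\frac{G_u}{\sqrt m}=\lambda_A\big[(1-\tau)\partial_uc+\tau\,\partial_u(c+E)\big]+2\lambda_B\sqrt{\hat E'}\,S'(c)\,\partial_uc+\frac{2K_1}m(u+1)_-.$$
All terms are nonnegative. For $c+E$ this follows from (2), because $r_i$ and $\Lambda_i$ are nondecreasing in $u_{i-1}$. The vector $G_u$ vanishes where $u_k\ge4$, so it is admissible. Thus (8) gives $V_u+W_u\lesssim X$.

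We claim that
$$\Psi_\alpha^2\lesssim X.\tag{10}$$
We may assume $\Psi_\alpha>0$. Then $c<M$, so there is a first $k$ with $u_k<3$. Set $\Lambda_k=0$ if $k>m$. By (1), (2) and (8),
$$\lambda_A^2(1-\tau\Lambda_k)^2\lesssim X.$$
This proves (10) unless $\tau\Lambda_k>1-10^{-3}$. In that remaining case,
$$k\le m,\qquad r_k>2,\qquad q^k_N<2,\qquad S(c')=(1-\tau)\sqrt E<1,\qquad c'<2.$$

**Step 4: the decoy.** We finish the proof of (10) in the remaining case. Put $\lambda=\lambda_A\tau\ge\lambda_A/2$. There are three possibilities.

*(a) $\nu_p\le\lambda$.* The $k$-th link of $-\sqrt m\,U_p^\top\mathcal D_p$ equals
$$\lambda\,\partial_p(D+Z)(p^k,q^k)+2K_1(p^k+\vartheta)_--\nu_pp^k.$$
Since $K_1\ge\lambda$, Lemma 4.1 with $\nu=\nu_p/\lambda$ shows that its norm is at least $\lambda$. Hence $X\ge\lambda^2$.

*(b) $\nu_p>\lambda$ and $E\le9$.* Here $\|\mathbf p\|>300$. We also have $\|\nabla_{\mathbf p}E\|\le2\sqrt E+140\le146$ and $\langle\nabla V_p,\mathbf p\rangle\ge0$. Taking the inner product of $\mathcal D_p$ with $\mathbf p/\|\mathbf p\|$ gives $\|\mathcal D_p\|\ge154\lambda$.

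*(c) $E>9$.* Then $\hat E>4$, so $\alpha\le2$. Since $c'<2$, we have $\bar\beta\ge4$ and, by (3) with the players exchanged, $\beta\ge\frac32$. Inequality (5) and its mirror image give
$$|\Psi_\beta|\ge3,\qquad\Psi_\alpha\le4(2\alpha-\beta)_+\le4(\bar\beta-\beta)\lesssim\hat E'.$$
As $\hat E'$ is bounded, $\Psi_\alpha^2\lesssim\Psi_\beta^2\hat E'$, and (9) applies.

This proves (10).

**Step 5: conclusion.** The gradients of $V_p$ and $W_p$ have nonnegative inner product, and $\|\nabla V_p\|^2=4V_p$. Therefore, by (10),
$$V_p+W_p\lesssim\|\nabla(K_1V_p+W_p)\|^2\lesssim\|\mathcal D_p\|^2+\lambda_A^2\lesssim X.$$
Together with Steps 2 and 3, this gives $P_x\lesssim X$.

By (4) and (10), $\Psi+\beta^2\lesssim X$. Finally, $\bar\beta^2-\beta^2\lesssim\hat E'$. If $\hat E'>0$, then (3) and (4) give $\Psi_\alpha+|\Psi_\beta|\ge3$. Hence
$$\hat E'\lesssim\Psi_\alpha^2+\Psi_\beta^2\hat E'\lesssim X.$$
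Adding these three bounds proves the lemma. ∎

### Proof of Lemma 4.4

Small coordinates contribute nothing to the penalties $V_b$ or to the sums $\Sigma_a$. In every decoy, for each index $a>j$,
$$|p_a|+2|q_a|+3|q_{a-1}|<\vartheta.$$
So the $a$-th entries of $\psi$ and of $(p-q-\vartheta)_+$ vanish. Also $\gamma(q_N-1)=0$. This removes all dependence on decoy coordinates of index above $j$.

Let $v^i_k$ be the frontier of the first gadget. The terms of $H(v^i)$ beyond the $k$-th vanish, so $H(v^i)\le n$. If $u_{i-1}>2$, then $r_i\ge3$ and $\Lambda_i=1$. In every case, therefore, (2) equals $\gamma(u_{i-1}-2)$ and does not involve $u_i$.

For $a>i$, the $a$-th term of $H(u)$ vanishes. For $i<a\le m$ we also have $r_a=0$, so $E_a=D(p^a,q^a)$. Thus $c+E$ depends only on the listed coordinates, and $c\le1$.

The same holds for the second gadget. Hence $S(c)=S(c')=0$, so $A=c+E$ and $B=c'+E'$. By (3), $\alpha\ge\frac32$, so $\Gamma=0$. ∎

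### Proof of Proposition 4.5

**Smoothness.** By Lemma 4.2, $J_k$ and $\Gamma_k$ have $O(1)$ values and first and second derivatives. They are locally independent of any block with $\|\mathbf b\|>R_b+3$.

Temporarily replace $\Gamma_k$ by $\Gamma_k+\eta$, with $0<\eta\le1$. Then $0<s_{k+1}\le2\theta s_k$. Differentiate along a line, and put $e_k=|\dot s_k|+\|\dot z_k\|$. Only blocks of $z_k/s_k$ with bounded norm contribute, so the chain rule gives
$$|\dot s_{k+1}|\lesssim\theta e_k,\qquad s_{k+1}|\ddot s_{k+1}|\lesssim\theta^2\big(e_k^2+s_k|\ddot s_k|\big),$$
$$\big|(s_k^2J_k)^{\boldsymbol\cdot}\big|\lesssim s_ke_k,\qquad\big|(s_k^2J_k)^{\boldsymbol{\cdot\cdot}}\big|\lesssim e_k^2+s_k|\ddot s_k|.$$
For small $\theta$, summing the first two inequalities yields $\sum_k(e_k^2+s_k|\ddot s_k|)\lesssim\|\dot z\|^2$. The function is therefore $O(1)$-smooth, uniformly in $K$ and $\eta$. This property passes to the pointwise limit $\eta\downarrow0$, as does the Lipschitz continuity of each $s_k$.

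Also $|f_K-\sum_kQ(z_k)|\lesssim\sum_ks_k^2\lesssim1$. So the inner minima and maxima are attained, and $\operatorname{Gap}(0,0)\lesssim1$. This proves part 1.

Write $z_>=(z_2,\dots,z_K)$. Then
$$f_K=F_1(z_1)+\Xi\big(\theta\Gamma_1(z_1),z_>\big),\qquad\Xi(s,z_>)=s^2f_{K-1}(z_>/s),$$
with $\Xi(0,z_>)=\sum_{k\ge2}Q(z_k)$. Apply the first-derivative estimates above with $z_>$ fixed and $s_2=s$ varying. They give
$$|\partial_s\Xi|\lesssim s\le\theta.\tag{11}$$

**The PL inequality.** We show by induction on $K$ that, for one absolute constant $C$ and all $\tilde x$,
$$f_K(x,y)-f_K(\tilde x,y)\le Cm\|\nabla_xf_K(x,y)\|^2.$$
The case $K=1$ is Lemma 4.3. The inequality is invariant under perspective scaling and holds for $Q$. So the induction hypothesis gives it for $\Xi(s,\cdot)$ for every $s\ge0$.

In the first stage let $s=\theta\Gamma_1(x_1,y_1)$ and $s^*=\theta\omega(\bar\beta)$. Note that $s^*$ depends only on $y_1$. By (3), $\omega(\alpha)\ne0$ implies $\beta=\bar\beta$. So $s=\omega(\alpha)s^*$.

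If $s\ne s^*$, then $\alpha>\frac34$ and $\beta\le\bar\beta<1$. In that case (4) and (5) give $\Psi_\alpha\ge\frac32$ and $\delta\ge\frac18$. Thus, in all cases,
$$|s-s^*|\le8\theta\,\delta.$$

Let $\tilde s$ and $\tilde\delta$ be the corresponding quantities at $(\tilde x_1,y_1)$. For small $\theta$, (11) shows that replacing $s$ by $\tilde s$ changes $\Xi$ by at most $\frac12(\delta+\tilde\delta)$. Consequently,
$$f_K(x,y)-f_K(\tilde x,y)\le\delta-\tilde\delta+\tfrac12(\delta+\tilde\delta)+Cm\|\nabla_{x_>}f_K\|^2.\tag{12}$$

The gradient $\nabla_{x_1}f_K$ is the vector $\mathcal D$ of Lemma 4.3 with
$$a_1=\Psi_\alpha+\theta\,\partial_s\Xi\;\omega'(\alpha)\omega(\beta),\qquad a_2=|\Psi_\beta|-\theta\,\partial_s\Xi\;\omega(\alpha)\omega'(\beta).$$
The corrections are $O(\theta^2)$, and they vanish when $s=0$. The first is nonzero only if $\alpha>\frac34$ and $\beta<1$, where $\Psi_\alpha\ge\frac32$. The second is symmetric.

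For small $\theta$, Lemma 4.3 therefore gives $\frac32\delta\le Cm\|\nabla_{x_1}f_K\|^2$, with $C$ independent of $K$. Together with (12), this closes the induction. The inequality in $y$ follows by symmetry.

**The saddle point.** Let $y^\star$ be the mirror image of $x^\star$. At $(x^\star,y^\star)$ we have $F=0$, $\nabla F=0$ and $\nabla\Gamma=0$, with $\Gamma=1$. So the point with $z_k=\theta^{k-1}(x_k^\star,y_k^\star)$ is stationary for $f_K$ and has value zero. By the two PL inequalities it is a saddle point. This proves part 2.

**The primal gap.** Let $g_K$ be the primal function of $f_K$, and let $\bar\alpha=\zeta(c)_+$ in the first stage. Choosing $y_1=y_1^\star$ gives
$$g_K(x)\ge\bar\alpha^2+s^2g_{K-1}(x_>/s),\qquad s=\theta\omega(\bar\alpha).$$
The last term is nonnegative, and is omitted if $s=0$ or $K=1$. Either $\bar\alpha^2>\frac12$, or $s=\theta$ and we pass to the next stage. In the last stage, $c\le1$ gives $\bar\alpha\ge4$. Part 3 follows by induction. ∎

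## B Proofs for Section 3

### Proof of Theorem 3.1

Let $\varpi\in(0,1]$, and assume that $\varpi=1$ or $K=1$. Consider an algorithm making $T\le Kmn/(4\varpi)$ calls. Take $N=T+1$, and draw all matrices $U_b$ independently and uniformly.

**Part 1: the oracle.** The samples $\xi_j$ are Bernoulli with mean $\varpi$. If $\varpi=1$, the oracle is exact.

Otherwise $K=1$. At a query $z$, let $t(z)$ be the least level such that all chain coordinates not known at that level are small. If there is no such level, return $\nabla f_1(z)$. If there is one, let $f^\circ$ be $f_1$ with the two frontier columns of level $t(z)$ replaced by zero, and return
$$G=\nabla f^\circ(z)+\frac\xi\varpi\big(\nabla f_1(z)-\nabla f^\circ(z)\big).$$

This estimator is unbiased. The two frontier coordinates are small, so their normalized values are at most $(mn)^{-1/2}$. The partial derivatives in these normalized coordinates are $O((mn)^{-1/2})$, because $|\partial E/\partial v^i_k|\lesssim1/(mn)$ and the penalty on a small coordinate is inactive. Lemma 4.2 now gives $\|\nabla f_1(z)-\nabla f^\circ(z)\|\lesssim(mn)^{-1/2}$. The variance is therefore $O(1/(\varpi mn))$ at every point.

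**Part 2: a simulated run.** By Markov's inequality, $\sum_{j\le T}\xi_j<Kmn$ with probability at least $3/4$. Fix such samples, and fix the algorithm's seed. For $1\le j\le T+1$, write
$$\sum_{a<j}\xi_a=(k-1)mn+t,\qquad0\le t<mn.$$
Let $\mathcal K_j$ consist of the following columns:

- all columns of the stages before $k$;
- in stage $k$, the chain columns known at level $t$;
- in stage $k$, the decoy columns of index below $j$.

These sets increase with $j$ and do not depend on the matrices.

Simulate the algorithm by answering call $j$ with all columns outside $\mathcal K_{j+1}$ replaced by zero. The $j$-th simulated query $z^j$ then depends only on the columns in $\mathcal K_j$, and so does the scale $s_k(z^j)$. The simulated output $\hat x$ depends only on the columns in $\mathcal K_{T+1}$.

Call the run *good* if both of the following hold:

- For every $j\le T$ with $s_k(z^j)>0$, all stage-$k$ coordinates of $z^j$ whose columns lie outside $\mathcal K_j$ are small.
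- The last-stage coordinates $u_i$, $i\ge m$, of $\hat x_K/\theta^{K-1}$ are small. Their columns lie outside $\mathcal K_{T+1}$.

Let $d_0$ be the total number of columns. Conditionally on the columns in $\mathcal K_j$, any other column is uniform on the unit sphere of a subspace of dimension at least $d-d_0$. The associated coordinate is $\rho_b$ times its inner product with a fixed vector of norm at most $R_b+3$. Its second moment is thus $O(mn/(d-d_0))$. By Chebyshev's inequality and a union bound, the run is good with probability at least $7/8$ once $d$ is large in terms of $m,n,K,T$.

**Part 3: good runs are real runs.** We check that, on a good run, the real oracle gives the simulated answer at each $z^j$.

Suppose $\varpi=1$ and $s_k(z^j)>0$. By Lemma 4.4, near $z^j$ all later stages have scale zero, and stage $k$ uses only columns in $\mathcal K_{j+1}$. If instead $s_k(z^j)=0$, the terms that involve unknown columns are $O(s_k^2)$. Since $s_k$ is Lipschitz, their value and gradient vanish at $z^j$. In both cases the real and simulated values and gradients agree.

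Suppose $\varpi<1$. Both oracles compute the same level $t(z^j)\le t$. Apply Lemma 4.4 at that level. If $\xi_j=0$, the answer uses only chain columns known at level $t$ and decoy columns of index at most $j$. If $\xi_j=1$, it may also use the frontier columns of level $t(z^j)$, which are known at level $t+1$. In either case all these columns lie in $\mathcal K_{j+1}$.

By induction on $j$, the real and simulated runs coincide. The output has $c\le1$ in the last stage. By Proposition 4.5,
$$g(\hat x)-g^*\ge\tfrac12\theta^{2K-2}$$
with probability at least $\frac34-\frac18>\frac12$. By averaging, some fixed choice of the matrices achieves probability at least $\frac12$.

**Part 4: scaling.** Let $\ell_0$ be the absolute smoothness bound of $f_K$. For $\lambda>0$ set
$$f(z)=\lambda f_K\big(z\sqrt{l/(\lambda\ell_0)}\big),$$
and scale the oracle accordingly. Then $f$ is $l$-smooth, with PL constants of order at least $l/m$ and $l/n$. For a large absolute constant $\kappa_0$, the choice $m=\lfloor\kappa_1/\kappa_0\rfloor$, $n=\lfloor\kappa_2/\kappa_0\rfloor$ gives Assumption 2. The initial gap is at most $C_1\lambda$, and for $\varpi<1$ the variance is at most $C_2l\lambda/(\varpi mn)$. Here $C_1,C_2$ are absolute constants.

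Assume $\epsilon\le\Delta/(5C_1)$, and make one of two choices.

- Take $\varpi=1$, $\lambda=\Delta/C_1$, and the largest $K$ with $\lambda\theta^{2K-2}\ge5\epsilon$. Then $Kmn/4\gtrsim\kappa_1\kappa_2\log(\Delta/\epsilon)$.
- If $\sigma>0$, take $K=1$, $\lambda=5\epsilon$ and $\varpi=\min\{1,C_2l\lambda/(mn\sigma^2)\}$. Then the variance is at most $\sigma^2$, and $mn/(4\varpi)\gtrsim\kappa_1^2\kappa_2^2\sigma^2/(l\epsilon)$.

In both cases the primal gap exceeds $2\epsilon$ with probability at least $\frac12$. Using the choice that corresponds to the larger term of $\mathcal T$ proves the theorem. ∎

### Proof of Theorem 3.2

The potential below is that of [3, 8]. Dividing $f$ by $l$, we may assume $l=1$. Define
$$\hat f(x,y,w)=f(x,y)+\|x-w\|^2,\qquad\phi(y,w)=\min_x\hat f,\qquad\Phi(w)=\min_x\{g(x)+\|x-w\|^2\}.$$
Both minimized functions are $1$-strongly convex in $x$. Let $\tilde x(y,w)$ and $\bar x(w)$ be their minimizers.

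The map $\tilde x$ is $O(1)$-Lipschitz. So $\phi$ is $O(1)$-smooth, with $\nabla_y\phi=\nabla_yf(\tilde x,y)$ and $\nabla_w\phi=2(w-\tilde x)$. Also $\Phi\ge\phi$, $\Phi\ge g^*$, and
$$\Phi(w^+)\le\Phi(w)+2\langle w-\bar x,w^+-w\rangle+\|w^+-w\|^2.$$
Hence $\mathcal V=\hat f-2\phi+2\Phi-g^*$ is nonnegative. At the start of an epoch $w=x$, so $\mathcal V\le3\operatorname{Gap}(x,y)$.

Put $a=\nabla_x\hat f$, $b=\nabla_yf(x,y)$ and $e=x-w$. Strong convexity gives $\|x-\tilde x\|\le\|a\|$, so $\|\nabla_y\phi-b\|\le\|a\|$. Strong convexity, the inequality $\Phi\ge\phi$, and the PL inequality in $y$ give
$$\tfrac12\|\tilde x-\bar x\|^2\le g(\tilde x)-f(\tilde x,y)\le\tfrac{\kappa_2}2(\|a\|+\|b\|)^2.$$

One step increases $\mathcal V$ by at most a linear term plus $O(1)$ times the squared step length. The linear term has slopes $a$, $b-2\nabla_y\phi$ and $-2e+4(\tilde x-\bar x)$ in $x$, $y$ and $w$. By Young's inequality, its conditional expectation is at most
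$$-\eta\|a\|^2+\frac\eta8\Big(2\|a\|^2-\frac12\|b\|^2\Big)+\frac\eta{256\kappa_2}\Big(8\kappa_2(\|a\|^2+\|b\|^2)-\|e\|^2\Big)\le-\frac\eta{256}\mathcal R,$$
where $\mathcal R=\|a\|^2+\|b\|^2+\|e\|^2/\kappa_2$. The expected squared step length is at most $\eta^2(\mathcal R+\sigma^2)$. For $\eta\le\eta_*$, with $\eta_*$ a small absolute constant, we obtain
$$\mathbb E\mathcal V^+\le\mathcal V-\frac\eta{512}\mathcal R+O(\eta^2\sigma^2).$$

The two PL inequalities give
$$\operatorname{Gap}\le\tfrac{\kappa_1}2\|a-2e\|^2+\tfrac{\kappa_2}2\|b\|^2\le4\kappa_1\kappa_2\mathcal R.$$
Summing over epoch $k$ therefore yields, for an absolute constant $C_*$,
$$\mathbb E\operatorname{Gap}_{k+1}\le C_*\kappa_1\kappa_2\Big(\frac{\mathbb E\operatorname{Gap}_k}{\eta_kT_k}+\eta_k\sigma^2\Big)\le\frac{\mathbb E\operatorname{Gap}_k}4+\frac{2^{-k}\Delta}4.$$
By induction, $\mathbb E\operatorname{Gap}_k\le2^{-k}\Delta$. Finally,
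$$T_k\lesssim\kappa_1\kappa_2+2^k\kappa_1^2\kappa_2^2\sigma^2/\Delta,$$
and these sum to $\mathcal O(\mathcal T)$. ∎

## C Lower bound under the one-sided PL condition

**Proof of Corollary 3.3.** Apply Theorem 3.1 with $\epsilon=c_0\Delta$, $\kappa_2=\kappa$ and $\mu_1=\varepsilon^2/\epsilon$. Then $\kappa_1=c_0l\Delta/\varepsilon^2\ge\kappa_0$, and
$$\mathcal T\gtrsim\frac{\kappa l\Delta}{\varepsilon^2}+\frac{\kappa^2l\Delta\sigma^2}{\varepsilon^4}.$$
Under Assumptions 1 and 2, $g$ is differentiable and satisfies $\|\nabla g\|^2\ge2\mu_1(g-g^*)$ [1, Lemmas A.2 and A.3]. On the hard instance, an algorithm making at most $c_0\mathcal T$ calls therefore has $\|\nabla g(\hat x)\|>2\varepsilon$ with probability at least $\frac12$. Hence $\mathbb E\|\nabla g(\hat x)\|>\varepsilon$. ∎
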